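\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsthm,a4}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools}
\usepackage[unicode]{hyperref}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Cyc}{\mathsf{Cyc}}
\allowdisplaybreaks[4]

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{facts}[lemma]{Facts}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Topological recursion and the $c=1$ S-matrix]{Topological recursion
computes the $c=1$ S-matrix,\\ by way of an involution identity}
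\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that topological recursion on the curve $(\cos z,\sin z)$ yields the
perturbative S-matrix of $c=1$ matrix quantum mechanics, in all genera and for
any number of particles, as proposed by Collier, Eberhardt and Rodriguez. An
involution identity at integer momenta leads to a finite formula for the
amplitudes in every Brillouin zone.
\end{abstract}

\subjclass[2020]{14H81, 81T32, 05A19, 30D05}
\keywords{Topological recursion; $c=1$ string; Free fermions;
Residue calculus; Involution}

\maketitle

\section{Introduction}

Collier, Eberhardt and Rodriguez have proposed in \cite{CER} that the
amplitudes of the $c=1$ string are computed by topological recursion
\cite{EO} on the curve $(2\sqrt2\cos z,\sin z)$, $z\in\mathbb C$. After the
substitution $z\mapsto \ii z$ and constant rescalings, the initial data are
$x(z)=2\cosh z$, $y(z)=-\sinh z$ and
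\[
\omega^{(0)}_1=y\,dx\;,\qquad
\omega^{(0)}_2(z,w)=B(z,w)=\frac{dz\,dw}{(z-w)^2}\;.
\]
All further differentials are generated by
\begin{align}
&\omega^{(g)}_{|I|+1}(z,I)=\sum_{m\in\mathbb Z}\Res_{w=\beta_m}
\frac{\frac12\big(\frac{dz}{z-w}-\frac{dz}{z-\sigma_m w}\big)}
{(y(w)-y(\sigma_m w))\,dx(w)}
\Big(\omega^{(g-1)}_{|I|+2}(w,\sigma_m w,I)
\label{TR}\\*
&\hspace*{8em}+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}
\omega^{(g_1)}_{|I_1|+1}(w,I_1)\,\omega^{(g_2)}_{|I_2|+1}(\sigma_m w,I_2)\Big)\;,
\nonumber
\end{align}
and the amplitudes are the discrete Fourier transforms
\begin{align}
\mathsf s_{g,n}(q)=\frac{2}{q_1\cdots q_n}\sum_{m\in\mathbb Z^n/\mathbb Z}
\Res_{z_1=\beta_{m_1}}\!\cdots\!\Res_{z_n=\beta_{m_n}}
e^{q_1z_1+\dots+q_nz_n}\,\omega^{(g)}_n(z_1,...,z_n)\;.
\label{amp}
\end{align}
Here
\begin{itemize}
\item $\beta_m=\pi\ii m$ are the zeros of $dx$, $\sigma_mz=2\beta_m-z$, and the
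prime excludes the terms containing $\omega^{(0)}_1$;
\item in \eqref{amp} we have $n\geq2$ and $2g-2+n>0$, and $\mathbb Z$ acts on
$\mathbb Z^n$ by simultaneous shifts;
\item the momenta $q_j$ are real and non-zero, with
$q_1+\dots+q_n\in2\mathbb Z$. As $\mathsf s_{g,n}$ is symmetric, we always
list the negative momenta first.
\end{itemize}
Up to constant normalisation factors, $\mathsf s_{g,n}(q)$ is the discretised
amplitude of \cite{CER} at the momenta $q_j/2$, which is expressed there by
intersection numbers on $\overline{\mathcal M}_{g,n}$. We put
$\mathsf s_n=\sum_{g}\hbar^{2g-2+n}\mathsf s_{g,n}$. The \emph{first Brillouin
zone} is the region where all partial sums of momenta have modulus less than
$2$, that is,
\begin{align}
q_1+\dots+q_n=0\;,\qquad |q_1|+\dots+|q_n|<4\;.
\label{zone}
\end{align}

The much older description by matrix quantum mechanics consists of free
fermions in an inverted oscillator potential, with chemical potential $\mu$.
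Its S-matrix is due to Moore, Plesser and Ramgoolam \cite{MPR}. We recall the
perturbative Euclidean version, in operator form (cf.\ \cite{DMP}). Let
$\hbar=\ii/\mu$ and let $\mathsf B_r$ be the Bernoulli polynomials. The
normalised quotient
$\hbar^s\,\Gamma(\frac1\hbar+\frac12+\epsilon)/
\Gamma(\frac1\hbar+\frac12+\epsilon-s)$
of two reflection coefficients has the Stirling series
\begin{align}
\rho_s(\epsilon)=\exp\Big(\sum_{r\geq1}\frac{(-1)^{r+1}\hbar^r}{r(r+1)}
\big(\mathsf B_{r+1}(\epsilon+\tfrac12)
-\mathsf B_{r+1}(\epsilon+\tfrac12-s)\big)\Big)
\in\mathbb Q[s,\epsilon][[\hbar]]\;.
\label{rho}
\end{align}
A particle of momentum $q$ is the fermion bilinear
$\int d\epsilon\,f_q(\epsilon)\psi^*_{\epsilon+q}\psi_\epsilon$, with $f_q=1$ for
$q>0$ and $f_q=\rho_{|q|}$ for $q<0$. The amplitude $\mathsf A_n$ is the
connected expectation value of $n$ such bilinears in the state where the levels
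$\epsilon<0$ are filled. Wick's theorem turns this into the following formula,
which may be taken as the definition. For real $p_j$ of sum zero and
polynomials $h_j$ (or series in $\hbar$ of polynomials) put
\begin{align}
\big\langle (p_1,h_1),...,(p_n,h_n)\big\rangle
=-\sum_{\tau\in\Cyc_n}\int_{\mathbb R}d\epsilon_1\prod_{j=1}^n
\theta_{j,\tau(j)}(\epsilon_j)\,h_j(\epsilon_j)\;,
\label{bracket}
\end{align}
where $\Cyc_n$ is the set of $n$-cycles on $\{1,...,n\}$, the energies are tied
by $\epsilon_j=\epsilon_{\tau(j)}+p_{\tau(j)}$, and
$\theta_{i,j}(\epsilon)=\mathbf 1_{\epsilon>0}-\mathbf 1_{i>j}$. The integrand has
compact support because a cycle has both an ascent and a descent. Then
\[
\mathsf A_n(q)=\big\langle (q_1,f_{q_1}),...,(q_n,f_{q_n})\big\rangle\;.
\]

The question is whether $\mathsf s_n$ and $\mathsf A_n$ agree in the zone
\eqref{zone}. There are long-standing physical arguments that a string with
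target space $\mathbb Z$ behaves as the $c=1$ string at small momenta
\cite{GK,Kos,HK}. In \cite{CER} the agreement was checked in a number of cases
of low genus and multiplicity; we know of no proof in general. We shall obtain
it from a formula which is valid for all momenta. Write $[\,\cdot\,]_+$ for the
part of positive order in $\hbar$.

\begin{theorem}\label{thm:all}
For $s>0$ and integers $k\geq0$ let
\begin{align}
f_{s,k}=\sum_{a+b+c=k}\hbar^c\gamma_{abc}(s)\,\rho_b\;,\qquad
f_{-s,k}=\sum_{a+b+c=k}\hbar^c\gamma_{abc}(s)\,\rho_{s-2k+b}\;,
\label{fqk}
\end{align}
where $a,b,c\geq0$ and $\gamma_{abc}$ is the polynomial
\[
\gamma_{abc}(s)=\frac{(-1)^a}{2^c\,a!\,b!\,c!}\,
\frac{s\,\Gamma(s-a)}{\Gamma(s+1-2a-b-2c)}\;.
\]
The sums \eqref{TR} and \eqref{amp} converge, and with
$p_j=q_j-2k_j\sgn q_j$ one has
\begin{align}
|q_1\cdots q_n|\,\mathsf s_n(q)
=\sum_{\substack{k_1,...,k_n\geq0\\ p_1+\dots+p_n=0}}
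\Big[\big\langle (p_1,f_{q_1,k_1}),...,(p_n,f_{q_n,k_n})\big\rangle\Big]_+\;.
\label{allzones}
\end{align}
Only finitely many terms of this sum are non-zero.
\end{theorem}

In the first zone a single term survives, and this settles the question:

\begin{theorem}\label{thm:main}
For all $n\geq2$ and all momenta in the first Brillouin zone,
\[
|q_1\cdots q_n|\sum_{g}\hbar^{2g-2+n}\,\mathsf s_{g,n}(q)
=\big[\mathsf A_n(q)\big]_+\;.
\]
\end{theorem}

The omitted term of order $\hbar^0$ describes free propagation. The
hyperplanes on which a proper partial sum of momenta vanishes cut the zone into
chambers.

\begin{corollary}\label{cor}
\textup{(a)} On each chamber, $\mathsf s_{g,n}$ is a polynomial of degree at
most $4g-3+n$.

\textup{(b)} Let $\cS(v)=\frac{\sinh(v/2)}{v/2}$. For $q_2,...,q_n>0$ of sum
$s<2$,
\begin{align}
\mathsf s_{g,n}(-s,q_2,...,q_n)=\prod_{i=1}^{2g-3+n}(s-i)\cdot
[v^{2g}]\,\frac{\cS(q_2v)\cdots\cS(q_nv)}{\cS(v)^{s+1}}\;.
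\label{onepart}
\end{align}
\end{corollary}

The intersection numbers suggest the larger degree $6g-6+2n$. The bound (a)
was proved in \cite{CER} for $g=0$, and a factorisation as in (b) was found
there for $g\leq4$ and small $n$ \cite[eq.~(1.3)]{CER}.

Our argument in sec.~\ref{sec:comb} is adapted from Hock, Shadrin and Wulkenhaar \cite{HSW}. To
identify two recursively defined differentials, they compare principal parts,
some of which are read off from the involution identity of \cite{HW}. What
remains is a polynomial identity, which they establish on the integers by a
difference equation that merges two arguments. Here a similar comparison of principal
parts occupies secs.~\ref{sec:diag} and \ref{sec:beta}. In
sec.~\ref{sec:translation} both theorems are reduced to the computation of
certain polynomials. These are found in sec.~\ref{sec:comb} from an operator
analogue \eqref{involution} of the involution identity. It is available only at
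integer momenta, and polynomial interpolation carries the result into the zone
\eqref{zone}. A merging rule then gives Corollary~\ref{cor}. In fact, for $g=0$
the product \eqref{onepart} is the polynomial $L_{n-2}$ of \cite{HSW} at
$\sum_j b_j=s-n$.

\section{Preliminaries}

Statements about formal series in $\hbar$ are meant coefficient by coefficient.
Let
\[
\Omega=\mathbb C\setminus\pi\ii\mathbb Z\;,\quad
\partial=\frac{d}{dz}\;,\quad t=\frac1{e^{2z}-1}\;,\quad
\cR=\mathbb C[t]\;,\quad \cD=\cR[\partial]\;.
\]
Functions in $\cR$ are $\pi\ii$-periodic, holomorphic on $\Omega$, and bounded
outside discs of any fixed radius about the $\beta_m$. The ideal $t\cR$ consists
of those which tend to $0$ as $z\to+\infty$. Since $t'=-2t(1+t)$, the set $t\cD$
is a two-sided ideal of $\cD$. It is stable under conjugation by $e^{qz}$ and
under the transposition $(a\partial^j)^T=(-\partial)^j\circ a$. A subscript on an
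operator names the variable on which it acts. We write $G(z,w)=\frac1{z-w}$,
and $\cP_{z;\beta}$ for the principal part at $z=\beta$.

\begin{facts}\label{facts}
Let $A$ be a differential operator with holomorphic coefficients on an open set
$D\subset\mathbb C$.
\begin{enumerate}
\item The function $(A_z-A^T_w)G$ is holomorphic on $D^2$. Indeed, for
$A=a\partial^j$ it equals $(-\partial_w)^j\frac{a(z)-a(w)}{z-w}$.

\item If $H$ is holomorphic on $D^2$, then $(A_z-A_w^T)H|_{w=z}$ is the
derivative of a holomorphic function on $D$. This is clear for $A=a$ and
$A=\partial$, and it passes to products because operators in different
variables commute.

\item Let $h$ be meromorphic near $\beta_m$. If $\Res_{\beta_m}x^kh\,dx=0$ for
all $k\geq0$, then $h+h\circ\sigma_m$ is a holomorphic function of $x$ there.
Indeed, it is a Laurent series in $x-x(\beta_m)$, and the hypothesis says that
the negative powers are absent.
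\end{enumerate}
\end{facts}

We use the chiral operators of matrix quantum mechanics \cite{AKK} in the form
\[
X_+=e^z\;,\qquad X_-=e^{-z}\big(1+\hbar(\partial-\tfrac12)\big)\;,\qquad
[X_-,X_+]=\hbar\;.
\]
The operators $X=X_++X_-$ and $Y=\frac12(X_--X_+)$ have entire coefficients,
satisfy $[Y,X]=\hbar$, and reduce to $x$ and $y$ at $\hbar=0$. Let
$\nabla=(x')^{-1/2}\,\partial\,(x')^{-1/2}=\frac1{x'}(\partial-\frac12-t)$.

\begin{lemma}\label{lem:U}
There are an operator $U\in1+\hbar\,t\cD[[\hbar]]$ and a function $\eta$ with
$(\eta-y)x'\in\hbar\,t\cR[[\hbar]]$ such that
\[
UXU^{-1}=x\;,\qquad UYU^{-1}=\hbar\nabla+\eta\;.
\]
\end{lemma}

\begin{proof}
For $U=\sum_r\hbar^rU_r$ with $U_0=1$, the first equation reads
$[U_r,x]=-U_{r-1}e^{-z}(\partial-\frac12)$. Its right side lies in
$e^{-z}\cD=x'\,t\cD$. The map $A\mapsto\frac1{x'}[A,x]$ is left $\cR$-linear.
Since $x^{(i)}/x'\in\{1,1+2t\}$ for $i\geq1$, it sends $\partial^j$ to an element
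of $\cD$ with leading term $j\partial^{j-1}$. Hence it maps $t\cD$ onto itself,
and the $U_r$ can be found one after the other.

The operator $\eta:=UYU^{-1}-\hbar\nabla$ commutes with $x$. It is therefore a
function, and $\eta=y+\mathcal O(\hbar)$. From $Y=\frac12X-X_+=X_--\frac12X$ we
get
\[
x'(\eta-y)+\hbar(\partial-\tfrac12-t)
=x'\big(e^z-UX_+U^{-1}\big)=x'\big(UX_-U^{-1}-e^{-z}\big)\;.
\]
The middle expression lies in $(e^{2z}-1)\,t\cD[[\hbar]]=\cD[[\hbar]]$, so
$x'(\eta-y)\in\cR[[\hbar]]$. The last one lies in
$(1-e^{-2z})\big(\hbar(\partial-\frac12)+t\cD[[\hbar]]\big)$, so $x'(\eta-y)$
tends to $0$ as $z\to+\infty$.
\end{proof}

Put $V=(U^{-1})^T$ and $K(z,w)=U_zV_wG(z,w)$. By Facts~\ref{facts}.(1),
\[
K-G=U_z(V_w-U_z^{-1})G
\]
is holomorphic on $\Omega^2$. Each of its coefficients is a finite sum of terms
$a(z)b(w)(z-w)^{-j}$ with $j\geq1$ and $a,b\in\cR$, at least one of which is in
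$t\cR$. Consequently $(K-G)(z,z)\in t\cR[[\hbar]]$, and
\begin{align}
\big|[\hbar^r]K(z,w)\big|\leq\frac{C_{r,\delta}}{1+|z-w|}
\label{bound}
\end{align}
whenever $z,w$ have distance at least $\delta$ from each other and from all
$\beta_m$. We define symmetric differentials by
\begin{align}
\varpi_1(z)&=\hbar^{-1}\eta(z)\,dx(z)+(K-G)(z,z)\,dz\;,
\nonumber\\
\varpi_n(z_1,...,z_n)&=(-1)^{n-1}\sum_{\tau\in\Cyc_n}\prod_{j=1}^n
K(z_j,z_{\tau(j)})\,dz_j\qquad(n\geq2)\;.
\label{det}
\end{align}

\begin{proposition}\label{prop:det}
The sums \eqref{TR} converge, and
$\varpi_n=\sum_{g\geq0}\hbar^{2g-2+n}\omega^{(g)}_n$. For $2g-2+n>0$ the form
$\omega^{(g)}_n$ is holomorphic on $\Omega^n$ and has no residues. In each
variable it is the sum of its principal parts, locally uniformly on tuples of
distinct points.
\end{proposition}

Formulae of this type are known. That cyclic sums such as \eqref{det} solve loop
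equations goes back to \cite{BE}, and the passage from $G$ to $K$ is a form of
the $x$-$y$ swap of \cite{ABDKS1,ABDKS2}. Convergence and the $x$-$y$ swap for
curves with periodic $x$ are treated in \cite{Wel}. Since we need the precise
form \eqref{det} together with \eqref{bound}, we give a direct proof in the next
two sections.

\section{The pole at \texorpdfstring{$z_1=z_2$}{z1=z2}}
\label{sec:diag}

Let $I$ be a set of $l\geq0$ distinct points of $\Omega$, whose differentials we
suppress. Put $K_\emptyset=K$ and, summing over all orderings $u_1,...,u_l$ of
$I$,
\[
K_I(z,w)=(-1)^l\sum K(z,u_1)K(u_1,u_2)\cdots K(u_l,w)\;.
\]
Near a point of $\Omega\setminus I$ we use $x$ as coordinate and define $L_I$ by
\begin{align}
\tilde K_I(z,w):=\frac{\exp\big(\hbar^{-1}\int_w^z\eta\,dx\big)}
{\sqrt{x'(z)x'(w)}}\,K_I(z,w)
=\frac{\delta_{I,\emptyset}}{x(z)-x(w)}+L_I(z,w)\;.
\label{Ktilde}
\end{align}
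This is read as a series in $z-w$ whose coefficients are Laurent series in
$\hbar$, and the root equals $x'(z)$ at $w=z$. Then $L_I$ is regular at $w=z$.
Cutting the cycles of \eqref{det} at $z$ gives
\[
W(z;I):=\frac{\varpi_{l+1}(z,I)}{dx(z)}=L_I(z,z)\;.
\]
For $I=\emptyset$ this follows instead from the definition of $\varpi_1$ and from
$(z-w)\sqrt{x'(z)x'(w)}=x(z)-x(w)+\mathcal O((z-w)^3)$. Cutting at two points
gives
\[
\frac{\varpi_{l+2}(z,w,I)}{dx(z)dx(w)}
=-\sum_{I_1\sqcup I_2=I}\tilde K_{I_1}(z,w)\tilde K_{I_2}(w,z)\;,
\]
because the exponentials cancel. Hence
\begin{align}
&\frac{\varpi_{l+2}(z,w,I)}{dx(z)dx(w)}
-\frac{\delta_{I,\emptyset}}{(x(z)-x(w))^2}
\label{twocut}\\*
&\qquad=\frac{L_I(z,w)-L_I(w,z)}{x(z)-x(w)}
-\sum_{I_1\sqcup I_2=I}L_{I_1}(z,w)L_{I_2}(w,z)\;.
\nonumber
\end{align}
The right side is regular at $w=z$. So no diagonal is a polar divisor of
$\varpi_n-\delta_{n,2}B$, and this form is holomorphic on $\Omega^n$.

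Let $W(z,z;I)$ be the value of \eqref{twocut} at $w=z$. Then
\[
Q(z;I):=W(z,z;I)+\sum_{I_1\sqcup I_2=I}W(z;I_1)W(z;I_2)
=(\partial_{x(z)}-\partial_{x(w)})L_I\big|_{w=z}\;.
\]
In terms of $N_I=(x(z)-x(w))\tilde K_I=\delta_{I,\emptyset}+(x(z)-x(w))L_I$ we
have shown
\begin{align}
\partial_{x(z)}N_I\big|_{w=z}=W(z;I)\;,\qquad
\partial^2_{x(z)}N_I\big|_{w=z}=Q(z;I)+\partial_{x(z)}W(z;I)\;.
\label{WQ}
\end{align}

\section{The pole at \texorpdfstring{$z_1=\beta_m$}{z1=beta}}
\label{sec:beta}

Fix $\beta=\beta_m$ and $\sigma=\sigma_m$. We first establish the linear and
quadratic loop equations.

\begin{lemma}\label{lem:loop}
The following two functions are holomorphic at $z=\beta$:
\begin{align*}
\Lambda(z;I)&=W(z;I)+W(\sigma z;I)\;,\\
\tilde Q(z;I)&=\frac{\varpi_{l+2}(z,\sigma z,I)}{dx(z)^2}
+\sum_{I_1\sqcup I_2=I}W(z;I_1)W(\sigma z;I_2)\;.
\end{align*}
\end{lemma}

\begin{proof}
We have $K_I=U_zV_wG_I$, where $G_\emptyset=G$ and where, for $I\neq\emptyset$,
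the function $G_I$ has poles only at $z\in I$ and $w\in I$. From $xU=UX$ and
$xV=VX^T$ we get
\[
(x(z)-x(w))K_I=U_zV_wH_I\;,\qquad H_I=(X_z-X_w^T)G_I\;.
\]
The function $H_I$ is holomorphic near $(\beta,\beta)$; for $I=\emptyset$ this is
Facts~\ref{facts}.(1). Moving $\hbar\partial_{x(z)}$ through the prefactor in
\eqref{Ktilde} turns it into $\hbar\nabla+\eta=UYU^{-1}$. Therefore
\[
\hbar^j\,\partial_{x(z)}^jN_I\big|_{w=z}\,dx(z)
=U_zV_wY_z^jH_I\big|_{w=z}\,dz\;.
\]
We multiply by $x(z)^k$ and apply Facts~\ref{facts}.(2) to $A=U^{-1}$ on a
punctured disc about $\beta$. Since $U^{-1}x^kU=X^k$, this gives
\[
\hbar^j\Res_{z=\beta}\,x^k\,\partial_{x(z)}^jN_I\big|_{w=z}\,dx
=\Res_{z=\beta}\,X_z^kY_z^jH_I\big|_{w=z}\,dz=0\;.
\]
By \eqref{WQ} and Facts~\ref{facts}.(3), both $\Lambda(z;I)$ and
$Q(z;I)+Q(\sigma z;I)$ are holomorphic functions of $x$ near $\beta$.

Now consider
\[
M(z,w)=\sum_{z'\in\{z,\sigma z\}}\ \sum_{w'\in\{w,\sigma w\}}
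\frac{\varpi_{l+2}(z',w',I)}{dx(z)dx(w)}
-\frac{2\delta_{I,\emptyset}}{(x(z)-x(w))^2}\;.
\]
By sec.~\ref{sec:diag} it is holomorphic on the square of a punctured disc
about $\beta$. The result on $\Lambda$, applied to each variable while the other
is fixed, shows that its Laurent series has no negative powers. So $M(z,z)$ is
holomorphic at $\beta$, and so is
\[
2\tilde Q(z;I)=M(z,z)+\sum_{I_1\sqcup I_2=I}\Lambda(z;I_1)\Lambda(z;I_2)
-Q(z;I)-Q(\sigma z;I)\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Write $\varpi_n^{[r]}$ for the coefficient of $\hbar^r$. The only one with $r<0$
is $\varpi_1^{[-1]}=y\,dx$. For $r\geq0$ let $h(z)dz$ be the coefficient of
$\hbar^r$ in $\varpi_{l+1}(z,I)-\delta_{l,1}B(z,I)$. It is holomorphic on
$\Omega$, its poles have bounded order, and it has no residues by
Lemma~\ref{lem:loop}. Moreover, $h$ is bounded outside discs of radius $\delta$
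about the $\beta_m$ and tends to $0$ as $z\to+\infty$. For $I\neq\emptyset$ this
follows from \eqref{bound}, and for $I=\emptyset$ we have $h\in t\cR$.

By Cauchy's estimates, the principal part of $h$ at $\beta_m$ is
$\mathcal O(|z-\beta_m|^{-2})$ outside these discs, uniformly in $m$ and locally
uniformly in $I$. The sum of the principal parts thus converges, is bounded
outside the discs, and tends to $0$ as $z\to+\infty$. Its difference from $h$ is
entire, and bounded by the maximum principle. Liouville's theorem gives
\begin{align}
h\,dz=\sum_{m\in\mathbb Z}\cP_{z;\beta_m}(h\,dz)\;.
\label{ML}
\end{align}

It remains to compute the principal parts. Put
\[
R_r(w)=\varpi^{[r-1]}_{l+2}(w,\sigma w,I)
+\sum_{\substack{r_1+r_2=r-1\\ r_1,r_2\geq0}}\ \sum_{I_1\sqcup I_2=I}
\varpi^{[r_1]}_{|I_1|+1}(w,I_1)\,\varpi^{[r_2]}_{|I_2|+1}(\sigma w,I_2)\;.
\]
Take the coefficient of $\hbar^{r-1}$ in $\tilde Q(w;I)$ and eliminate
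$\varpi^{[r]}_{l+1}(\sigma w,I)$ by means of $\Lambda$. Since
$dx/(y-y\circ\sigma)$ is holomorphic, Lemma~\ref{lem:loop} shows that
\[
\varpi^{[r]}_{l+1}(w,I)-\frac{R_r(w)}{(y(w)-y(\sigma w))\,dx(w)}
\]
is holomorphic at $w=\beta$. The subtracted form is odd under $\sigma$. Hence
\[
\cP_{z;\beta}\varpi^{[r]}_{l+1}(z,I)=\Res_{w=\beta}
\frac{\frac12\big(\frac{dz}{z-w}-\frac{dz}{z-\sigma w}\big)}
{(y(w)-y(\sigma w))\,dx(w)}\,R_r(w)\;.
\]
As $R_0=0$, equation \eqref{ML} gives $\varpi_n^{[0]}=\delta_{n,2}B$. For
$r\geq1$ it becomes the recursion \eqref{TR}, graded by $r=2g-2+n$. By induction
on $r$, the form $\varpi_n^{[r]}$ equals $\omega^{(g)}_n$ if $r=2g-2+n$ for an
integer $g\geq0$, and vanishes otherwise.
\end{proof}

\section{Translation into a problem about polynomials}
\label{sec:translation}

We now carry out the Fourier transform \eqref{amp}. The operator $U$ will enter
only through
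\[
F_q:=U^{-1}e^{qz}U\;.
\]
Conjugation by $e^{qz}$ shifts $\partial$ by $q$, so that
$e^{-qz}F_q\in\cD[q][[\hbar]]$. We have $t=\sum_{k\geq1}e^{-2kz}$ for $\re z>0$
and $t=-\sum_{k\geq0}e^{2kz}$ for $\re z<0$. For real $q\neq0$ there is thus a
unique expansion
\begin{align}
F_q=\sum_{k\geq0}e^{(q-2k\sgn q)z}\,\phi_{q,k}(\partial)
\qquad\text{on the half-plane } q\re z>0\;.
\label{Fexp}
\end{align}
At each order in $\hbar$, both $\phi_{s,k}(\epsilon)$ and $\phi_{-s,k}(\epsilon)$
are polynomials in $\epsilon$ and $s>0$. Their degrees are bounded, and their
coefficients grow at most polynomially in $k$.

\begin{lemma}\label{lem:fourier}
The sum \eqref{amp} converges absolutely, and \eqref{allzones} holds with
$\phi_{q,k}$ in place of $f_{q,k}$.
\end{lemma}

\begin{proof}
By \eqref{det}, $\omega^{(g)}_n$ is invariant under the simultaneous shift of
all variables by $\pi\ii$. Applying Proposition~\ref{prop:det} to one variable
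after the other, we write it as a sum over $m\in\mathbb Z^n$ of linear
combinations of the forms $\prod_j(z_j-\beta_{m_j})^{-d_j}dz_j$, with bounded
$d_j\geq2$. We compute the coefficients by integration over small circles of
distinct radii. By \eqref{bound} they are bounded by a constant times
\begin{align}
\sum_{\tau\in\Cyc_n}\prod_{j=1}^n\frac1{1+|m_j-m_{\tau(j)}|}\;.
\label{major}
\end{align}
The function $(1+|m|)^{-1}$ lies in $\ell^{n/(n-1)}(\mathbb Z)$ and in
$L^{n/(n-1)}(\mathbb R)$. By Young's convolution inequality, \eqref{major} is
therefore summable over $\mathbb Z^n/\mathbb Z$ and integrable over
$\mathbb R^n/\mathbb Z$. This proves the first claim.

Choose real numbers $\xi_1<\dots<\xi_n$ with $\xi_jq_j>0$, which is possible
because the negative momenta come first. Let $\mathcal C$ be the quotient of
$\prod_j(\xi_j+\ii\mathbb R)$ by the simultaneous shift by $\pi\ii$. For $d\geq2$
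and $\xi q>0$ one has
\[
\frac1{2\pi\ii}\int_{\xi+\ii\mathbb R}\frac{e^{qz}dz}{(z-\beta_m)^d}
=\sgn q\,\Res_{z=\beta_m}\frac{e^{qz}dz}{(z-\beta_m)^d}\;.
\]
Termwise integration of the partial fraction expansion now gives
\[
|q_1\cdots q_n|\,\mathsf s_n(q)
=\frac2{(2\pi\ii)^n}\int_{\mathcal C}e^{q_1z_1+\dots+q_nz_n}\,[\varpi_n]_+\;.
\]
We insert \eqref{det} and move each $V_{z_j}$ onto the other factors by
integration by parts. There are no boundary terms, since all integrands which
occur, and their derivatives, are dominated by a multiple of \eqref{major} with
$m_j=\im z_j$. The result is the part of positive order of
\[
\frac{2(-1)^{n-1}}{(2\pi\ii)^n}\sum_{\tau\in\Cyc_n}\int_{\mathcal C}
\prod_{j=1}^n\big((F_{q_j})_{z_j}G(z_j,z_{\tau(j)})\big)\,dz_j\;.
\]
By dominated convergence we may replace $F_{q_j}$ by the terms
$e^{p_jz}\phi_{q_j,k_j}(\partial)$ of \eqref{Fexp} and sum over the $k_j$
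afterwards.

We first integrate over simultaneous translations, which run through a segment
of length $\pi$. As $\sum_jp_j\in2\mathbb Z$, this gives $0$ unless
$\sum_jp_j=0$, and in that case it cancels the factor $\frac{2}{2\pi\ii}$. The
other $n-1$ integrations form a convolution. On $\mathcal C$ we have, for $i\neq
j$ and every polynomial $\phi$,
\[
\phi(\partial_{z_i})G(z_i,z_j)
=-\int_{\mathbb R}d\epsilon\;\theta_{i,j}(\epsilon)\,\phi(\epsilon)\,
e^{\epsilon(z_i-z_j)}\;.
\]
As a function of $\im(z_i-z_j)$ this lies in $L^\alpha$ for all $\alpha>1$, and
its Fourier transform is bounded and decays exponentially. So the convolution
theorem applies. The integration over $z_{\tau(j)}$ imposes
$\epsilon_j=\epsilon_{\tau(j)}+p_{\tau(j)}$, and the total sign is
$(-1)^{n-1}(-1)^n=-1$. This is the bracket \eqref{bracket}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:all} and~\ref{thm:main}]
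Lemma~\ref{lem:inv} in the next section states that $\phi_{q,k}=f_{q,k}$.
Together with Proposition~\ref{prop:det} and Lemma~\ref{lem:fourier}, this gives
convergence and \eqref{allzones}. It remains to see which terms contribute.

For $1\leq l<n$, the relations between the energies in \eqref{bracket} imply
\[
p_{l+1}+\dots+p_n=\sum_{j\leq l<\tau(j)}\epsilon_j
-\sum_{\tau(j)\leq l<j}\epsilon_j\;.
\]
The first sum on the right is not empty. Wherever the integrand is non-zero, its
terms are positive and those of the second sum are non-positive. So the bracket
vanishes unless $p_{l+1}+\dots+p_n=-(p_1+\dots+p_l)>0$. If momenta of both signs
occur, we take for $l$ the number of negative ones and obtain
\[
2\sum_{q_j>0}k_j<\sum_{q_j>0}q_j\;,\qquad
2\sum_{q_j<0}k_j<\sum_{q_j<0}|q_j|\;.
\]
If all momenta have the same sign, then $\sum_jp_j=0$ fixes $\sum_jk_j$. In both
cases finitely many terms remain, which completes Theorem~\ref{thm:all}.

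In the zone \eqref{zone} the two inequalities force $k_1=\dots=k_n=0$. Since
$f_{q,0}=f_q$, Theorem~\ref{thm:main} follows.
\end{proof}

\begin{example}
The recursion gives
$\omega^{(0)}_3=\frac12\sum_m\prod_{j=1}^3\frac{dz_j}{(z_j-\beta_m)^2}$, so that
$\mathsf s_{0,3}=1$. For $q_2,q_3>0$ of sum $s$ one finds
\[
\mathsf A_3(-s,q_2,q_3)
=\int_0^{q_2}\big(\rho_s(\epsilon+q_3)-\rho_s(\epsilon)\big)d\epsilon
=\hbar\,s\,q_2q_3+\mathcal O(\hbar^2)\;,
\]
in accordance with Theorem~\ref{thm:main}.
\end{example}

\begin{example}
Let $n=2$ and $q=(-s,s)$ with $0<s<4$. The term $k_1=k_2=0$ of \eqref{allzones}
comes from
\[
\int_0^s\rho_s(\epsilon)\,d\epsilon
=s+\frac{\hbar^2}{24}s^2(s-1)(s^2-s-1)+\mathcal O(\hbar^3)\;.
\]
For $p=s-2>0$ there is also the term $k_1=k_2=1$. With
$f_{s,1}(\epsilon)=\hbar s(\epsilon+\frac p2)$ and
$f_{-s,1}(\epsilon)=\hbar s(\epsilon-\frac p2)\rho_p(\epsilon)$ it equals
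\[
\int_0^pf_{-s,1}(\epsilon)f_{s,1}(\epsilon-p)\,d\epsilon
=\frac{\hbar^2}{12}s^2p^3+\mathcal O(\hbar^3)\;.
\]
Hence
$\mathsf s_{1,2}(-s,s)=\frac1{24}(s-1)(s^2-s-1)+\frac1{12}\max(s-2,0)^3$.
In particular, the bound $4$ in \eqref{zone} cannot be increased in
Theorem~\ref{thm:main}. As an independent check, the evaluation of \eqref{amp}
as a sum over stable graphs gives
\[
\mathsf s_{1,2}(-s,s)=\frac{13}{360}-\frac{s^2}{24}+\frac{s^4}{96}
-\frac16\mathsf B_4\big(\{\tfrac s2\}\big)\;,
\]
where $\{\cdot\}$ is the fractional part. The two expressions agree for
$0<s<4$.
\end{example}

\section{The involution identity and a combinatorial argument}
\label{sec:comb}

The operator $U$ is only known recursively, and $F_q$ has poles at all
$\beta_m$. However, $x$ is invariant under the involution $\iota z=-z$. For an
integer $N\geq1$, the sum $e^{Nz}+e^{N\iota z}$ is the Chebyshev polynomial
\[
T_N(x)=\sum_{0\leq a\leq N/2}(-1)^a\frac{N\,(N-a-1)!}{a!\,(N-2a)!}\,x^{N-2a}\;.
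\]
Conjugation by $U$ gives the \emph{involution identity}
\begin{align}
F_N+F_{-N}=T_N(X_++X_-)\;,
\label{involution}
\end{align}
whose right side does not contain $U$. We separate the two terms on the left by
taking principal parts at $e^z=\infty$ and at $e^z=0$.

\begin{lemma}\label{lem:inv}
For all real $q\neq0$ and all $k\geq0$ one has $\phi_{q,k}=f_{q,k}$.
\end{lemma}

\begin{proof}
For an integer $b\geq0$, the identity
$\mathsf B_{r+1}(u+1)-\mathsf B_{r+1}(u)=(r+1)u^r$ turns \eqref{rho} into
\begin{align}
\rho_b(\epsilon)=\prod_{i=1}^b\big(1+\hbar(\epsilon+\tfrac12-i)\big)\;.
\label{rhoint}
\end{align}
Hence $X_+^dX_-^b=e^{(d-b)z}\rho_b(\partial)$. From $[X_-,X_+]=\hbar$ we get
$e^{vX}=e^{\hbar v^2/2}e^{vX_+}e^{vX_-}$ as series in $v$. With this ordering
rule, \eqref{involution} becomes
\begin{align}
F_N+F_{-N}=\sum_{\substack{a,b,c,d\geq0\\ 2a+b+2c+d=N}}
\frac{(-1)^aN\,(N-a-1)!}{2^c\,a!\,b!\,c!\,d!}\,\hbar^c\,
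e^{(d-b)z}\rho_b(\partial)\;.
\label{ordered}
\end{align}

Fix $k$ and let $N>2k$. We expand on $\re z>0$ and compare the coefficients of
$e^{(N-2k)z}$. The operator $F_{-N}\in e^{-Nz}\cD[[\hbar]]$ contains only
exponents $\leq-N$ there, so the left side gives $\phi_{N,k}(\partial)$. On the
right we need $a+b+c=k$. Then $d=N-2k+b$ is positive, and the numerical
coefficient is $\gamma_{abc}(N)$. Thus $\phi_{N,k}=f_{N,k}$.

Next we expand on $\re z<0$ and compare the coefficients of $e^{-(N-2k)z}$. Now
$F_N$ contains only exponents $\geq N$, and the left side gives
$\phi_{-N,k}(\partial)$. The numerical coefficient in \eqref{ordered} is
symmetric in $b$ and $d$. After exchanging their names, we obtain the previous
sum with $\rho_{N-2k+b}$ in place of $\rho_b$. Thus $\phi_{-N,k}=f_{-N,k}$.

For either sign and at each order in $\hbar$, the difference
$\phi_{\pm s,k}-f_{\pm s,k}$ is a polynomial in $s$ and $\epsilon$. It vanishes
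at all integers $s>2k$, and hence identically.
\end{proof}

For the corollary we need a rule which removes one argument of the bracket by
merging it with the others. It plays the part of the difference equation in
\cite{HSW}; in operator language it is the usual commutation of a boson mode
through fermion bilinears. Let $\Delta_ph(\epsilon)=h(\epsilon+p)-h(\epsilon)$.

\begin{lemma}\label{lem:merge}
For $n\geq3$ and $p>0$,
\begin{align*}
&\big\langle(p_1,h_1),...,(p_{n-1},h_{n-1}),(p,1)\big\rangle\\*
&\qquad=\sum_{i=1}^{n-1}
\big\langle(p_1,h_1),...,(p_i+p,\Delta_ph_i),...,(p_{n-1},h_{n-1})\big\rangle\;.
\end{align*}
\end{lemma}

\begin{proof}
Every $n$-cycle arises in exactly one way by inserting $n$ into a cycle
$\tau\in\Cyc_{n-1}$, between some $i$ and $j=\tau(i)$. Then
$\epsilon_i=\epsilon_n+p$ and $\epsilon_n=\epsilon_j+p_j$, and
\[
\theta_{i,n}(\epsilon_i)\,\theta_{n,j}(\epsilon_n)
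=-\mathbf 1_{-p<\epsilon_n\leq0}
=\theta_{i,j}(\epsilon_n)-\theta_{i,j}(\epsilon_i)\;.
\]
In the first term we regard $\epsilon_n$ as the energy attached to $i$. This
gives the contribution of $\tau$ to the bracket in which $(p_i,h_i)$ is replaced
by $(p_i+p,h_i(\,\cdot+p))$. The second term gives minus the contribution of
$\tau$ to the bracket in which $(p_j,h_j)$ is replaced by $(p_j+p,h_j)$. As $i$
runs through $\{1,...,n-1\}$, so does $j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We begin with (b). Since $\Delta_p1=0$, Lemma~\ref{lem:merge} merges
$q_n,...,q_3$ successively into the first argument. With
$\Delta_p=p\,\partial_\epsilon\,\cS(p\partial_\epsilon)e^{p\partial_\epsilon/2}$
we get
\begin{align*}
\mathsf A_n(-s,q_2,...,q_n)
&=\int_0^{q_2}\Delta_{q_3}\cdots\Delta_{q_n}\rho_s(\epsilon)\,d\epsilon\\
&=q_2\cdots q_n\;\partial_u^{n-2}\prod_{j=2}^n\cS(q_j\partial_u)\,
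\rho_s(u+\tfrac s2)\Big|_{u=0}\;.
\end{align*}
N\"orlund's identity \cite{Nor} states that
$\big(\frac{\partial_u}{e^{\partial_u}-1}\big)^{N+1}u^N=(u-1)\cdots(u-N)$ for
integers $N\geq0$. Together with \eqref{rhoint} it gives
\[
\rho_s(u+\tfrac s2)=\cS(\partial_u)^{-s-1}(1+\hbar u)^s
\]
for integers $s\geq0$, and by polynomiality for all $s$. Now \eqref{onepart}
follows from Theorem~\ref{thm:main} and from
$\partial_u^r(1+\hbar u)^s|_{u=0}=\hbar^r s(s-1)\cdots(s-r+1)$.

This also proves (a) for $n=2$, so let $n\geq3$. For a fixed cycle in
\eqref{bracket}, the differences $\epsilon_i-\epsilon_j$ are partial sums of
momenta and have fixed signs on a chamber. The limits of integration are
therefore linear forms in $q$. By \eqref{rho}, the coefficient of $\hbar^r$ in
the integrand has degree at most $2r$ in $(\epsilon_1,q)$. Taking $r=2g-2+n$, we
see from Theorem~\ref{thm:main} that $|q_1\cdots q_n|\,\mathsf s_{g,n}$ is a
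polynomial of degree at most $4g-3+2n$ on the chamber.

The brackets on the right side of Lemma~\ref{lem:merge} are polynomials for the
same reason, and $\Delta_ph$ is divisible by $p$. So our polynomial is divisible
by $q_n$ and, by symmetry, by every positive $q_j$. Since $x\circ\iota=x$ and
$y\circ\iota=-y$, the recursion gives
$\iota^*\omega^{(g)}_n=(-1)^n\omega^{(g)}_n$, where $\iota$ acts on all
variables. Hence $\mathsf s_{g,n}(-q)=\mathsf s_{g,n}(q)$, and the negative $q_j$
divide the polynomial as well. For $n\geq3$ the $q_j$ are pairwise
non-proportional linear forms on the hyperplane $\sum_jq_j=0$, so their product
divides it. This proves (a).
\end{proof}

\section{Outlook}

The triality of \cite{CER} relates a worldsheet theory, matrix quantum mechanics
and topological recursion. Theorem~\ref{thm:main} identifies the scattering
amplitudes of the last two to all orders in perturbation theory. Nothing is lost
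by the restriction to the first zone: the argument for Corollary~\ref{cor}(a)
shows that the coefficients of $\mathsf A_n$ are polynomial on the whole cone
over each chamber. We make no statement about the worldsheet integrals.

We have not treated $n\leq1$, where there is no scattering. The vacuum does
appear in the limit $s\to0$ of \eqref{onepart} for $n=2$. This limit is
$-\mathsf B_{2g}(\frac12)/(2g)$, the coefficient of $\hbar^{2g}$ in the expansion
of $(\Gamma'/\Gamma)(\frac12+\frac1\hbar)$, which governs the density of states
of the fermions.

The proof of the loop equations uses only that $G(z,w)-\frac1{z-w}$ is
holomorphic. We therefore expect that a trigonometric kernel in place of $G$ will
describe the string on a circle. This case, and the deformation to $b\neq1$
mentioned in \cite{CER}, remain to be worked out.

\end{document}
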